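\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\by}{\mathbf y}
\newcommand{\ve}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Nonconventional random matrix products\\ under optimal conditions}
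\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the products $\Pi_N=X_N\cdots X_1$ of invertible matrices $X_n=F(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$, where the $\xi_n$ are i.i.d.\ and $q_1<\dots<q_\ell$ are increasing sequences of integers. Kifer and Sodin proved that the singular values of $\Pi_N$ grow at the same rates as for independent factors, assuming strong irreducibility, an exponential moment and a logarithmic separation of the $q_i$. We prove this with no algebraic hypothesis, under a first logarithmic moment, whenever for each $k$ the times $n$ at which $X_n$ and $X_{n+k}$ share a variable have density zero. Both conditions are optimal. An exponential moment gives exponential bounds for large deviations. For $q_i(n)=in$ we obtain the almost sure convergence for every absolutely regular stationary sequence $(\xi_n)$, with no mixing rate, as soon as $\ln^+\|F\|$ is integrable.
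\end{abstract}

\section{Introduction}\label{sec1}

By the theorem of Furstenberg and Kesten \cite{FK}, a product $\Pi_N=X_N\cdots X_1$ of stationary random matrices has an almost sure exponential growth rate provided $E\ln^+\|X_1\|<\infty$. Passing to exterior powers gives a rate for each singular value. No assumption on the group generated by the matrices is involved.

We look for a theorem of the same generality for the nonconventional products introduced by Kifer and Sodin \cite{KS}. Their factors are
\[
X_n=F(\xi_{q_1(n)},\xi_{q_2(n)},\dots,\xi_{q_\ell(n)}),
\]
the basic example being $q_i(n)=in$. Such factors are not stationary, and very distant ones may share variables. In \cite{KS} the product is cut into blocks of logarithmic length. Each block is controlled by a large deviations estimate, and the blocks are joined by the avalanche principle. The hypotheses of \cite{KS} reflect this scheme. For i.i.d.\ $\xi_n$ they are strong irreducibility, a finite moment $E\|X_1\|^\alpha$ and a separation of the $q_i$ on logarithmic scales. For Markov chains they include uniform geometric ergodicity, simplicity of Lyapunov exponents and quasi-irreducibility.

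In the i.i.d.\ case we remove irreducibility and replace the other two hypotheses by optimal ones. In the dependent case with linear $q_i$ we need only the Furstenberg--Kesten moment condition and absolute regularity, at an arbitrarily slow rate.

\medskip
Other results on nonstationary products concern different situations. Gorodetski and Kleptsyn \cite{GK} prove a law of large numbers for independent, not identically distributed matrices under moment and nondegeneracy conditions. Goldsheid \cite{Go} proves exponential growth for nonstationary Markov dependent matrices, and Hafouta \cite{Ha} obtains limit theorems for inhomogeneous independent and Markov products under contraction conditions. For $d=1$ our problem is the nonconventional strong law of large numbers, which was proved in \cite{Ki2} under quantitative mixing and regularity assumptions.

\section{Preliminaries and main results}\label{sec2}

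Throughout, the $\xi_n$ take values in a Polish space $\cE$, the function $F:\cE^\ell\to GL_d(\bbC)$ is Borel, and $q_1<\dots<q_\ell$ are strictly increasing sequences of positive integers. We write $s_1(g)\geq\dots\geq s_d(g)$ for the singular values of $g$, so that $\|\wedge^ig\|=s_1(g)\cdots s_i(g)$, and we put
\[
\La(g)=\ln\max(\|g\|,\|g^{-1}\|),\qquad Q_n=\{q_1(n),\dots,q_\ell(n)\}.
\]
The function $\La$ is nonnegative and subadditive, and $|\ln\|gv\||\leq\La(g)$ for unit vectors $v$.

\subsection{I.i.d.\ case}
Let the $\xi_n$ be independent with law $\nu$. All $X_n$ then have the same law $\mu$.

\begin{assumption}\label{ass1}\hfill
\begin{enumerate}
\item[(i)] $E\La(X_1)<\infty$.
\item[(ii)] For each $k\geq1$ the set $D_k=\{n:\,Q_n\cap Q_{n+k}\neq\emptyset\}$ has density zero.
\end{enumerate}
\end{assumption}

For matrices in $SL_d$, condition (i) says just that $E\ln\|X_1\|<\infty$, since $\|g^{-1}\|\leq\|g\|^{d-1}$. Let $Y_1,Y_2,\dots$ be independent with law $\mu$ and let $H_N=Y_N\cdots Y_1$. The Lyapunov exponents of $\mu$ are the nonrandom almost sure (a.s.) limits
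\begin{equation}\label{gam}
\gam_i=\lim_{N\to\infty}\frac1N\ln s_i(H_N),\qquad i=1,\dots,d.
\end{equation}

\begin{theorem}\label{thmA}
Under Assumption \ref{ass1}, with probability one,
\begin{equation}\label{lln}
\lim_{N\to\infty}\frac1N\ln s_i(\Pi_N)=\gam_i,\qquad i=1,\dots,d.
\end{equation}
If, in addition, $Ee^{\alpha\La(X_1)}<\infty$ for some $\alpha>0$, then for each $\ve>0$ there are $C,c>0$ such that
\begin{equation}\label{ld}
P\Big\{\Big|\frac1N\ln s_i(\Pi_N)-\gam_i\Big|>\ve\Big\}\leq Ce^{-cN},\qquad N\geq1,\ i=1,\dots,d.
\end{equation}
\end{theorem}

Theorem 2.2 of \cite{KS} gives (\ref{lln}) when $\mu$ is a strongly irreducible law on $SL_d(\bbR)$, $E\|X_1\|^\alpha<\infty$, and for every $\sigma>0$ and all large $n$,
\begin{equation}\label{sep}
q_{i+1}(n)\geq q_i(n+[\sigma\ln n]),\qquad i=1,\dots,\ell-1.
\end{equation}
Under (\ref{sep}) every $D_k$ is finite. Condition (ii) also admits $q_1(n)=n$, $q_2(n)=n+r(n)$ with $r(n)\uparrow\infty$ arbitrarily slowly. For polynomials it means only that no $q_j$ is a translate $q_i(\cdot+k)$ of another one. The next result shows that Assumption \ref{ass1} cannot be relaxed.

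\begin{theorem}\label{thmN}\hfill
\begin{enumerate}
\item[(a)] If $F$ takes values in $SL_d(\bbC)$ and (i) fails, then $\limsup\frac1N\ln\|\Pi_N\|=\infty$ a.s.
\item[(b)] If $\nu$ is not a point mass and (ii) fails, then there is a function $F$ with finitely many values in $SL_2(\bbR)$ for which $\mu$ is strongly irreducible and $\frac1N\ln\|\Pi_N\|$ does not converge to $\gam_1$, even in probability.
\end{enumerate}
\end{theorem}

Theorem \ref{thmA} is proved in Sections \ref{sec3} and \ref{sec4}, and Theorem \ref{thmN} in Section \ref{sec5}. We use blocks of a fixed length. The last argument $\xi_{q_\ell(n)}$ of $X_n$ has not occurred before time $n$, so we treat it as noise and treat the other arguments as a random environment. If this noise alone makes every vector grow at the top rate, a martingale argument gives the lower bound. If it does not, then $F$ is reducible, or is a tensor product, or depends on its last argument only through a scalar factor. In these cases we use induction.

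\subsection{Mixing and Markov case}
Now let $(\xi_n)_{n\in\mathbb Z}$ be stationary with marginal law $\nu$. Let $\beta(m)\in[0,1]$ be the total variation distance between the joint law of $((\xi_n)_{n\leq0},(\xi_n)_{n\geq m})$ and the product of its two marginals.

\begin{assumption}\label{ass2}\hfill
\begin{enumerate}
\item[(i)] The sequence is absolutely regular, that is, $\beta(m)\to0$.
\item[(ii)] $\int\ln^+\|F\|\,d\nu^\ell<\infty$.
\item[(iii)] The $q_i$ are polynomials with $\lim q_{i+1}(n)/q_i(n)\in(1,\infty]$, and those of degree at least two, if any, satisfy $\sum_n\beta(q_i(n+1)-q_i(n))<\infty$.
\end{enumerate}
\end{assumption}

Condition (iii) holds automatically for $q_i(n)=in$. Take independent sequences $\eta^{(1)},\dots,\eta^{(\ell)}$, where $\eta^{(i)}$ is distributed as $(\xi_{q_i(n)})_{n\geq1}$ if $q_i$ is linear and is i.i.d.\ with law $\nu$ otherwise. In this setting we put $Y_n=F(\eta^{(1)}_n,\dots,\eta^{(\ell)}_n)$. This sequence is stationary and mixing, so (\ref{gam}) again defines constants $\gam_i\in[-\infty,\infty)$.

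\begin{theorem}\label{thmB}
Under Assumption \ref{ass2}, (\ref{lln}) holds with probability one.
\end{theorem}

\begin{corollary}\label{corM}
Let $(\xi_n)_{n\geq0}$ be a Markov chain with invariant law $\nu$ whose $n$-step transition probabilities $P(n,x,\cdot)$ converge to $\nu$ in total variation for every $x$. Suppose that its stationary version satisfies Assumption \ref{ass2}(ii), (iii). Then (\ref{lln}) holds $P_x$-a.s.\ for every initial point $x$.
\end{corollary}

For linear $q_i$, where (\ref{sep}) means that the slopes are distinct, the corollary contains Theorem 2.3 of \cite{KS}. It needs neither a rate of ergodicity, nor simplicity of exponents, nor quasi-irreducibility, nor an exponential moment. An extension to rapidly $\phi$-mixing sequences, conditional on large deviations estimates, was suggested in \cite[Remark 5.2]{KS}. The proof in Section \ref{sec6} replaces such estimates by a decoupling lemma for events which occur finitely often.

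\section{Upper bound}\label{sec3}

In this section and the next one Assumption \ref{ass1} is in force. To prove (\ref{lln}) and (\ref{ld}) together, we use a notation with two readings. For random variables $Z_N$ and $b\in\bbR$, the relation $Z_N\preceq bN$ means that $\limsup Z_N/N\leq b$ a.s. In the \emph{exponential case}, when $Ee^{\alpha\La(X_1)}<\infty$, it means the stronger property that $P\{Z_N>(b+\ve)N\}$ decays exponentially in $N$ for each $\ve>0$. We write $Z_N\succeq bN$ if $-Z_N\preceq-bN$. In both readings these relations can be added, and they are preserved under limits in $b$.

Fix $K\geq1$. For $j\geq0$ put
\[
I_j=\{jK+1,\dots,(j+1)K\},\qquad B_j=X_{(j+1)K}\cdots X_{jK+1},\qquad \om_j=(\xi_{q_i(n)})_{n\in I_j,\,i\leq\ell}.
\]
Call $j$ \emph{free} if the sets $Q_n$, $n\in I_j$, are pairwise disjoint. In this case $\om_j$ has law $\nu^{\ell K}$ and $B_j$ is distributed as $H_K$. Let $J_N$ be the set of free $j$ with $(j+1)K\leq N$. Let $R_N$ be the sum of $\La(X_n)$ over those $n\leq N$ which lie in no $I_j$ with $j\in J_N$. Finally, put $\bar\La=E\La(X_1)$.

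\begin{lemma}\label{lemLLN}
Let $f$ be a real $\nu^{\ell K}$-integrable function. In the exponential case assume also that $e^{t|f|}$ is integrable for some $t>0$. Then
\[
\sum_{j\in J_N}f(\om_j)\preceq\Big(\frac1K\int f\,d\nu^{\ell K}\Big)N,
\]
and the same holds with $\succeq$. Moreover, $R_N\preceq0$.
\end{lemma}

\begin{proof}
If $j$ is not free, then $I_j$ meets $D_1\cup\dots\cup D_{K-1}$. Hence $|J_N|=N/K+o(N)$.

Since the $q_i$ are injective, an integer belongs to at most $\ell$ of the sets $Q_n$. So each $\om_j$ shares variables with at most $\ell^2K$ others. Greedy colouring splits the indices $j$ into at most $\ell^2K+1$ classes such that within a class no variables are shared. For the free $j$ of one class the $f(\om_j)$ are i.i.d. Apply to each class the strong law of large numbers or, in the exponential case, the Chernoff bound. This proves the assertions about $f$.

For $K=1$ every index is free, so $\sum_{n\leq N}\La(X_n)\preceq\bar\La N$. For the given $K$ we have $\sum_{j\in J_N}\sum_{n\in I_j}\La(X_n)\succeq\bar\La N$. Subtracting, we get $R_N\preceq0$.
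\end{proof}

Submultiplicativity and the lemma give
\[
\ln\|\Pi_N\|\leq\sum_{j\in J_N}\ln\|B_j\|+R_N\preceq\Big(\frac1KE\ln\|H_K\|\Big)N.
\]
Since $\frac1KE\ln\|H_K\|\to\gam_1$ as $K\to\infty$ (see \cite{FK}), we conclude that
\begin{equation}\label{upper}
\ln\|\Pi_N\|\preceq\gam_1N.
\end{equation}

\section{Lower bound}\label{sec4}

Our aim is the relation
\begin{equation}\label{lower}
\ln\|\Pi_N\|\succeq\gam_1N.
\end{equation}
The argument of each $X_n$ has law $\nu^\ell$, so $F$ may be changed on a null set. We may also change the basis of $\bbC^d$, as this alters $\La$ and $\ln s_i$ by bounded amounts. Call a subspace \emph{invariant} if $\mu$-almost every matrix preserves it, and call $F$ \emph{irreducible} if $\{0\}$ and $\bbC^d$ are the only invariant subspaces. We use three classical facts about the i.i.d.\ products $H_n$ under Assumption \ref{ass1}(i).
\begin{enumerate}
\item[(F1)] If $\gam_1>\gam_2$, then the measurable random subspace
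\[
S=\{v\in\bbC^d:\ \limsup\tfrac1n\ln\|H_nv\|<\gam_1\}
\]
is a.s.\ a hyperplane, and a.s.\ $\frac1n\ln\|H_nv\|\to\gam_1$ for all $v\notin S$ (Oseledets \cite{Os}).
\item[(F2)] If $W\neq\{0\},\bbC^d$ is invariant, then $\gam_1$ is the larger of the top exponents of the actions on $W$ and on $\bbC^d/W$ (\cite[Lemma 3.6]{FKi}).
\item[(F3)] If $F$ is irreducible and $v\neq0$, then $\frac1n\ln\|H_nv\|\to\gam_1$ a.s.\ (\cite[Theorem 3.9]{FKi}, \cite{He}).
\end{enumerate}

In the next two lemmas we assume that $d\geq2$ and $\gam_1>\gam_2$. Write $Y_n=F(a_n,y_n)$, where $\ba=(a_n)_{n\geq1}$ and $\by=(y_n)_{n\geq1}$ are independent i.i.d.\ sequences with marginal laws $\nu^{\ell-1}$ and $\nu$. Let $\theta$ be the shift, and let $P_\by$, $E_\by$ denote integration in $\by$ with $\ba$ fixed. Put
\[
p(\ba,v)=P_\by\{v\in S(\ba,\by)\},\qquad p_k(\ba,v)=E_\by\big(1-k\dist(v,S(\ba,\by))\big)^+.
\]
The functions $p_k(\ba,\cdot)$ are continuous and decrease to $p(\ba,\cdot)$. By compactness, $p(\ba,\cdot)$ attains a maximum $p_*(\ba)$ on the unit sphere, and
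\begin{equation}\label{dini}
\max_{\|v\|=1}p_k(\ba,v)\downarrow p_*(\ba)\quad\text{as }k\to\infty.
\end{equation}
In particular, $p_*$ is measurable. We call $F$ \emph{transversal} if $p_*=0$ a.s.

\begin{lemma}\label{lemT}
If $F$ is transversal, then (\ref{lower}) holds.
\end{lemma}

\begin{proof}
Fix $\ve>0$ and define
\[
\pi_K(a_1,\dots,a_K)=\sup_{\|v\|=1}P_\by\{\ln\|H_Kv\|<(\gam_1-\ve)K\}.
\]
The probability here is lower semicontinuous in $v$. Hence the supremum may be taken over a countable dense set, and $\pi_K$ is measurable.

We claim that $E\pi_K\to0$; compare \cite[Section 2]{AS} for the case without an environment. Let $w$ be a unit normal to $S$ and let $\delta=1/(2k)$. For a unit vector $v$ with $\dist(v,S)\geq\delta$ we have
\[
\|H_Kv\|\geq\delta\|H_Kw\|-\|H_K|_S\|.
\]
By (F1), the probability that the right hand side is less than $e^{(\gam_1-\ve)K}$ tends to zero as $K\to\infty$. Also $P_\by\{\dist(v,S)<\delta\}\leq2p_k(\ba,v)$. Thus $\limsup_KE\pi_K\leq2E\max_{\|v\|=1}p_k(\ba,v)$ for every $k$, and the claim follows from (\ref{dini}).

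Using the claim and the law of large numbers in $L^1$, fix $K$ so large that
\begin{equation}\label{choiceK}
E\pi_K\leq\ve,\qquad E\Big|\sum_{n=1}^K\La(Y_n)-K\bar\La\Big|\leq\ve K.
\end{equation}
Take a unit vector $v_0$ and put $v_j=\Pi_{jK}v_0/\|\Pi_{jK}v_0\|$. Let $\chi_j$ be the indicator of the event $\{\ln\|B_jv_j\|<(\gam_1-\ve)K\}$. Let $\om_j'=(\xi_{q_i(n)})_{n\in I_j,\,i<\ell}$, and let $\cG_j$ be the $\sigma$-algebra generated by $\om_0,\dots,\om_{j-1}$ and $\om_j'$. These $\sigma$-algebras increase, $v_j$ is $\cG_j$-measurable, and $\chi_j$ is $\cG_{j+1}$-measurable.

Suppose that $j$ is free. The indices $q_\ell(n)$, $n\in I_j$, exceed all indices occurring in $\om_0,\dots,\om_{j-1}$, and they do not occur in $\om_j'$. So $(\xi_{q_\ell(n)})_{n\in I_j}$ has law $\nu^K$ and is independent of $\cG_j$. Therefore
\[
E(\chi_j\mid\cG_j)\leq\pi_K(\om_j').
\]
The Azuma--Hoeffding inequality gives $\sum_{j\in J_N}(\chi_j-E(\chi_j\mid\cG_j))\preceq0$. Together with Lemma \ref{lemLLN} and (\ref{choiceK}) this yields
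\begin{equation}\label{fewbad}
\sum_{j\in J_N}\chi_j\preceq\frac\ve KN.
\end{equation}

Put $T_j=\sum_{n\in I_j}\La(X_n)$ and $C=|\gam_1|+\bar\La$. Since $\ln\|B_jv_j\|\geq-T_j$, for either value of $\chi_j$ we have
\[
\ln\|B_jv_j\|\geq(\gam_1-\ve)K-CK\chi_j-|T_j-K\bar\La|.
\]
We sum over $j\in J_N$ and use (\ref{choiceK}), (\ref{fewbad}) and Lemma \ref{lemLLN} to obtain
\[
\ln\|\Pi_N\|\geq\ln\|\Pi_Nv_0\|\geq\sum_{j\in J_N}\ln\|B_jv_j\|-R_N\succeq\big(\gam_1-(C+2)\ve\big)N.
\]
As $\ve$ is arbitrary, (\ref{lower}) follows.
\end{proof}

We next describe how transversality can fail. The subspace $L(\ba)$ below is an instance of the Furstenberg--Kifer filtration in a random environment, studied in \cite{Ki1}. The last step of the proof is a version of Clifford's argument \cite{Cl} on normal subgroups of irreducible groups.

\begin{lemma}\label{lemS}
Suppose that $F$ is irreducible and not transversal. Then one of the following holds.
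\begin{enumerate}
\item[(a)] $F(a,y)F(a,y')^{-1}$ is a scalar matrix for almost all $(a,y,y')$.
\item[(b)] There is an identification $\bbC^d=\bbC^{d'}\otimes\bbC^{d''}$ with $d',d''\geq2$ under which $\mu$-almost every matrix has the form $g'\otimes g''$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a slow subspace depending only on $\ba$.} By definition, $F(a_1,y_1)S(\ba,\by)=S(\theta\ba,\theta\by)$. Hence
\begin{equation}\label{harm}
p(\ba,v)=\int p(\theta\ba,F(a_1,y)v)\,d\nu(y).
\end{equation}
So $p_*\leq p_*\circ\theta$, and by ergodicity $p_*$ is a.s.\ equal to a constant $c$. By hypothesis $c>0$. Take $\ba$ with $p_*(\theta^n\ba)=c$ for all $n\geq0$, and a unit vector $v$ with $p(\ba,v)>0$. By martingale convergence,
\[
c\geq p(\theta^n\ba,H_nv)=P_\by\{v\in S\mid y_1,\dots,y_n\}\longrightarrow\mathbf 1_{\{v\in S\}}\qquad P_\by\text{-a.s.}
\]
It follows that $c=1$. Thus $L(\ba)=\{v:\,p(\ba,v)=1\}$ is a.s.\ nonzero. It is the kernel of the $E_\by$-average of the orthogonal projection onto $S^\perp$. So it is a measurable subspace, and it is a.s.\ proper.

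By (\ref{harm}), $F(a_1,y)L(\ba)\subset L(\theta\ba)$ for $\nu$-almost every $y$. Then $\dim L\leq\dim L\circ\theta$, so $\dim L$ is a.s.\ constant. Writing $\ba=(a,\ba')$, we obtain
\begin{equation}\label{equiv}
F(a,y)L(a,\ba')=L(\ba')\quad\text{for almost all }(a,y,\ba').
\end{equation}

\emph{Step 2: an algebra normalized by $F$.} Let
\[
\cA=\{M\in M_d(\bbC):\ ML(\ba)\subset L(\ba)\text{ for almost all }\ba\}.
\]
This is an algebra containing the identity. Using a basis of $\cA$, we see that almost every $L(\ba)$ is preserved by all elements of $\cA$ simultaneously. In particular, $\cA\neq M_d(\bbC)$.

By (\ref{equiv}) and Fubini's theorem, for almost every $(a,y)$ the matrix $g=F(a,y)$ has the property that $\cA$ preserves $g^{-1}L(\ba')$ for almost all $\ba'$. Thus $g\cA g^{-1}\subset\cA$. Comparing dimensions, we get
\begin{equation}\label{normal}
g\cA g^{-1}=\cA\quad\text{for $\mu$-almost all }g.
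\end{equation}
The subspaces in (\ref{equiv}) do not depend on $y$, so (\ref{equiv}) also gives
\begin{equation}\label{ratio}
F(a,y)F(a,y')^{-1}\in\cA\quad\text{for almost all }(a,y,y').
\end{equation}

\emph{Step 3: the structure of $\cA$.} The radical $\cR$ of $\cA$ is nilpotent and is preserved by all automorphisms of $\cA$. By (\ref{normal}), the span of $\cR\bbC^d$ is a proper invariant subspace. Hence $\cR=\{0\}$, and by Wedderburn's theorem $\cA$ is a direct sum of full matrix algebras.

Let $e_1,\dots,e_r$ be the minimal central idempotents of $\cA$. By (\ref{normal}), almost every $g$ permutes the summands of $\bbC^d=\bigoplus_ie_i\bbC^d$. Suppose that $r\geq2$, and take nonzero vectors $v,v'$ in different summands. Then $H_nv$ and $H_nv'$ always lie in different summands, so
\[
\|H_nv\wedge H_nv'\|\geq c_0\|H_nv\|\,\|H_nv'\|
\]
with a constant $c_0>0$. By (F3) this gives $\gam_1+\gam_2\geq2\gam_1$, a contradiction.

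Thus $\cA\cong M_{d''}(\bbC)$ for some $d''<d$. If $d''=1$, then (\ref{ratio}) is assertion (a). Let $d''\geq2$. As an $\cA$-module, $\bbC^d$ is a sum of $d'\geq2$ copies of $\bbC^{d''}$. So we can identify $\bbC^d$ with $\bbC^{d'}\otimes\bbC^{d''}$ in such a way that $\cA=I\otimes M_{d''}(\bbC)$. Every automorphism of a full matrix algebra is inner. Hence for $g$ as in (\ref{normal}) there is an invertible $g''$ such that $g(I\otimes g'')^{-1}$ commutes with $\cA$. A matrix commuting with $\cA$ has the form $g'\otimes I$, and (b) follows.
\end{proof}

\begin{proposition}\label{propL}
If $d=1$ or $\gam_1>\gam_2$, then (\ref{lower}) holds.
\end{proposition}

\begin{proof}
We use induction on $d+\ell$. We allow $\ell=0$, meaning that $F$ is constant; then $\Pi_N=H_N$ is nonrandom and there is nothing to prove. The case $d=1$ is Lemma \ref{lemLLN} with $K=1$. Now let $d\geq2$ and $\ell\geq1$.

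Suppose that $W\neq\{0\},\bbC^d$ is invariant. By (F2), the action on $W$ or the action on $\bbC^d/W$ has top exponent $\gam_1$. Passing to this action does not increase $s_1$, $s_2$ or $\La$. So it satisfies the moment assumption, and it is one-dimensional or has a simple top exponent. The induction hypothesis applies to it and gives (\ref{lower}).

By Lemma \ref{lemT} it remains to consider the two cases of Lemma \ref{lemS}. In both of them we can write, almost everywhere,
\[
F=F'\otimes F'',\qquad\|F''\|=1,
\]
with Borel functions $F'$ and $F''$. In case (b), take for $F''$ the first nonzero $d''\times d''$ block of $F$, divided by its norm. In case (a), take $F''(a)=F(a,y')/\|F(a,y')\|$ for a typical fixed $y'$. Then $F'$ is scalar and $F''$ has only $\ell-1$ arguments; note that $q_1,\dots,q_{\ell-1}$ still satisfy Assumption \ref{ass1}(ii). In either case both factors have a smaller value of $d+\ell$.

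We have $\|F'\|=\|F\|$ and $\|F'^{-1}\|\,\|F''^{-1}\|=\|F^{-1}\|$. Since $\|F''^{-1}\|\geq1$ and $\|F'^{-1}\|\geq\|F\|^{-1}$, it follows that $\La(F'),\La(F'')\leq2\La(F)$. So the moment assumption is inherited.

The singular values of $g'\otimes g''$ are the products $s_i(g')s_j(g'')$. Therefore $\gam_1$ is the sum of the top exponents of $F'$ and $F''$. Moreover, $\gam_1>\gam_2$ forces each factor of dimension at least two to have a simple top exponent. Finally, $\ln\|\Pi_N\|=\ln\|\Pi_N'\|+\ln\|\Pi_N''\|$, where $\Pi'_N$ and $\Pi''_N$ are the products built from $F'$ and $F''$. Adding the relations (\ref{lower}) for the two factors completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We pass to exterior powers, as in \cite{KS}. They satisfy the moment assumption because $\La(\wedge^ig)\leq i\La(g)$. Let $k$ be the number of exponents equal to $\gam_1$. Then $\wedge^kF$ has top exponent $k\gam_1$ and satisfies the hypothesis of Proposition \ref{propL}. Since $\|\Pi_N\|^k\geq\|\wedge^k\Pi_N\|$, we obtain (\ref{lower}) for every $F$. Now apply (\ref{upper}) and (\ref{lower}) to each $\wedge^iF$ and use $s_i(g)=\|\wedge^ig\|/\|\wedge^{i-1}g\|$. The two readings of $\preceq$ give (\ref{lln}) and (\ref{ld}).
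\end{proof}

\section{Necessity of the conditions}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thmN}]
(a) Here $E\ln\|X_1\|=\infty$, so $\sum_nP\{\ln\|X_n\|>Cn\}=\infty$ for every $C$. The colouring in Lemma \ref{lemLLN} did not use Assumption \ref{ass1}. With $K=1$ it splits the $X_n$ into finitely many families of independent matrices, and the series diverges along one of them. By the Borel--Cantelli lemma, $\limsup\frac1n\ln\|X_n\|=\infty$ a.s. It remains to note that $\|X_n\|\leq\|\Pi_n\|\,\|\Pi_{n-1}\|^{d-1}$.

(b) Let $D_k$ have upper density $\delta>0$. Choose a two-valued real function $f$ on $\cE$ with $\int f\,d\nu=0$ and $\int f^2d\nu=1$. For small $\ve>0$ put
\[
F(x_1,\dots,x_\ell)=A\Big(\ve\sum_{i=1}^\ell f(x_i)\Big),\qquad
A(t)=\begin{pmatrix}2&2t\\2t&\frac12+2t^2\end{pmatrix}\in SL_2(\bbR).
\]
The matrix $A(t)$ is positive definite with distinct eigenvalues. So a finite set of lines which it preserves consists of its eigenlines, and these are orthogonal. For small $t\neq t'$ the matrices $A(t)$ and $A(t')$ do not commute, hence have no common eigenline. Thus $\mu$ is strongly irreducible.

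Write $X_n=A(t_n)$. Then $t_n=O(\ve)$ and $Et_mt_n=\ve^2|Q_m\cap Q_n|$. Let $v=(1,0)^T$. A direct computation gives
\[
\Pi_Nv=2^N\prod_{n=1}^N(1+t_nz_{n-1})\binom1{z_N},\qquad z_0=0,\quad z_n=t_n+\frac{z_{n-1}}{4(1+t_nz_{n-1})}.
\]
For small $\ve$, induction shows that $z_n=O(\ve)$, and then $z_n=\sum_{m\leq n}4^{m-n}t_m+O(\ve^3)$. The implied constants depend only on $f$ and $\ell$. Consequently,
\[
\ln\|\Pi_Nv\|=N\ln2+\sum_{m<n\leq N}4^{m-n+1}t_mt_n+O(\ve^4N)+O(1).
\]
The same formula holds for $H_N$ with independent $t_n$, and then the double sum has mean zero. By (F3) and bounded convergence, $\gam_1=\ln2+O(\ve^4)$. For $\Pi_N$ all terms of the double sum have nonnegative means. Keeping those with $n=m+k$, we get
\[
\limsup_{N\to\infty}\frac1NE\ln\|\Pi_N\|\geq\ln2+4^{1-k}\delta\ve^2-O(\ve^4)>\gam_1
\]
when $\ve$ is small enough. The variables $\frac1N\ln\|\Pi_N\|$ are uniformly bounded, so they cannot converge to $\gam_1$ in probability.
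\end{proof}

\begin{remark}
For matrices in $GL_d$, Assumption \ref{ass1}(i) cannot be replaced by $E\ln^+\|X_1\|<\infty$. Let $q_1(n)=2n$ and $q_2(n)=2n+1$, except that $q_2(n)=2n+2$ when $n$ is a power of $2$. Then (ii) holds. Let $\xi_n=(\varphi_n,\tau_n)$, where $\varphi_n$ is a uniform angle and $\tau_n\geq0$ is independent of it, with $P\{\tau_n>4^j\}=1/j$ for $j\geq1$. With $U_\varphi$ the rotation by $\varphi$, put
\[
F\big((\varphi,\tau),(\varphi',\tau')\big)=U_{\varphi'}\diag(1,e^{-\tau-\tau'})U_{\pi/2-\varphi}.
\]
Then $\|F\|=1$ and $\gam_1\geq E\ln|\cos\varphi_1|=-\ln2$. However, for $n=2^j$ we have $\ln\|X_{n+1}X_n\|\leq-\tau_{2n+2}$, and a.s.\ this is less than $-n^2$ for infinitely many $j$. Hence $\liminf\frac1N\ln\|\Pi_N\|=-\infty$.
\end{remark}

\section{Products with weak dependence}\label{sec6}

In this section Assumption \ref{ass2} holds. We regard $\xi=(\xi_n)$ as the coordinate process on $(\cE^{\mathbb Z},P)$ and put $\cF_t=\sigma(\xi_n,\,n\leq t)$. Absolute regularity implies mixing, so the shift is ergodic for both $P$ and $P\times P$. The following lemma is the reason why no mixing rate is needed.

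\begin{lemma}\label{lemD}
Let $\rho>1$, and let $u_k,v_k,w_k$ be positive integers with $\rho u_k\leq v_k\leq w_k\leq u_{k+1}$. Let $h_k(\om,\om')\in\{0,1\}$ be Borel functions depending only on $(\om_n)_{n\leq u_k}$ and $(\om'_n)_{v_k\leq n\leq w_k}$. If $\sum_kh_k(\om,\om')<\infty$ for $P\times P$-almost all $(\om,\om')$, then $\sum_kh_k(\xi,\xi)<\infty$ a.s.
\end{lemma}

\begin{proof}
We shall use twice that, for arbitrary random variables $Z_k\geq0$,
\begin{equation}\label{cond}
\sum_kE(Z_k\mid\cF_{u_k})<\infty\ \text{ a.s.}\quad\Longrightarrow\quad\sum_kZ_k<\infty\ \text{ a.s.}
\end{equation}
Indeed, let $\Gamma_k$ be the event $\{\sum_{j\leq k}E(Z_j\mid\cF_{u_j})\leq M\}$. It belongs to $\cF_{u_k}$, so $E\sum_kZ_k\mathbf 1_{\Gamma_k}\leq M$. Letting $M\to\infty$ gives (\ref{cond}).

Fix $m\geq1$ with $c=1-\beta(m)>0$. Let $P_1$ be the joint law of $((\xi_n)_{n\leq0},(\xi_n)_{n\geq m})$ and let $P_0$ be the product of its marginals. Their common part $P_1\wedge P_0$ has mass $c$. It can be written as $fP_1=gP_0$ with $0\leq f,g\leq1$. Define the translates
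\[
f_t(\om)=f\big((\om_{t+n})_{n\leq0},(\om_{t+n})_{n\geq m}\big),\qquad
g_t(\om,\om')=g\big((\om_{t+n})_{n\leq0},(\om'_{t+n})_{n\geq m}\big).
\]
If $h(\om,\om')\geq0$ depends only on $(\om_n)_{n\leq t}$ and $(\om'_n)_{n\geq t+m}$, then by stationarity
\begin{equation}\label{common}
E\big(f_t(\xi)h(\xi,\xi)\mid\cF_t\big)=\int g_t(\xi,\om')h(\xi,\om')\,dP(\om').
\end{equation}

We average over the position $t$ of the cut. Discard finitely many $k$, put $b_k=[(u_k+v_k)/2]$, and consider the intervals of integers $U_k=[u_k,b_k)$ and $V_k=[b_k,v_k-m]$. They lie in $[0,v_k]$ and their lengths are at least a constant times $v_k$. So Birkhoff's theorem gives
\begin{equation}\label{birk}
\bar f_k:=\frac1{|U_k|}\sum_{t\in U_k}f_t\to c\quad P\text{-a.s.},\qquad
\bar g_k:=\frac1{|V_k|}\sum_{t\in V_k}g_t\to c\quad P\times P\text{-a.s.}
\end{equation}

Let $A_k\in\sigma(\xi_n,\,v_k\leq n\leq w_k)$ be events of which a.s.\ only finitely many occur. Since $A_k\in\cF_{u_{k+1}}$, L\'evy's conditional Borel--Cantelli lemma shows that $\sum_kP(A_k\mid\cF_{u_k})<\infty$ a.s. By (\ref{common}) and $f_t\leq1$,
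\[
\int_{A_k}\bar g_k(\xi,\om')\,dP(\om')\leq Z_k:=\frac1{|V_k|}\sum_{t\in V_k}P(A_k\mid\cF_t).
\]
As $E(Z_k\mid\cF_{u_k})=P(A_k\mid\cF_{u_k})$, it follows from (\ref{cond}) that
\[
\sum_k\int_{A_k}\bar g_k(\zeta,\om')\,dP(\om')<\infty\quad\text{for $P$-almost all }\zeta.
\]

For almost every $\om$ this applies to $A_k=\{\om':\,h_k(\om,\om')=1\}$. By Fubini's theorem and (\ref{birk}) we can therefore fix one $\zeta$ such that the functions $G_k=\bar g_k(\zeta,\cdot)$ tend to $c$ a.s.\ and
\begin{equation}\label{summ}
\sum_k\int h_k(\xi,\om')G_k(\om')\,dP(\om')<\infty\quad\text{a.s.}
\end{equation}
The function $G_k$ depends only on coordinates with indices at least $b_k+m$. So for $t\in U_k$ we may apply (\ref{common}) to $h_k(\om,\om')G_k(\om')$. Since $g_t\leq1$, we get
\[
E\big(f_t(\xi)h_k(\xi,\xi)G_k(\xi)\mid\cF_t\big)\leq\int h_k(\xi,\om')G_k(\om')\,dP(\om').
\]
The right hand side is $\cF_{u_k}$-measurable. Condition on $\cF_{u_k}$, average over $t\in U_k$, and use (\ref{summ}) and (\ref{cond}). This gives
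\[
\sum_k\bar f_k(\xi)G_k(\xi)h_k(\xi,\xi)<\infty\quad\text{a.s.}
\]
Since $\bar f_k(\xi)G_k(\xi)\to c^2>0$ a.s., the lemma follows.
\end{proof}

We shall cut the product into geometrically growing blocks. Choose $\rho>1$ smaller than all the limits in Assumption \ref{ass2}(iii). Then choose $\lambda>1$ so close to $1$ that the numbers $n_k=[\lambda^k]$ satisfy
\begin{equation}\label{geo}
q_i(n_k)\geq\rho\,q_{i-1}(n_{k+2})\quad\text{for $2\leq i\leq\ell$ and all large }k.
\end{equation}

\begin{lemma}\label{lemTr}
Let $\cB_k$ be Borel sets of tuples of matrices. If a.s.\ $(Y_n)_{n_k<n\leq n_{k+2}}\in\cB_k$ for only finitely many $k$, then the same is true with $X_n$ in place of $Y_n$.
\end{lemma}

\begin{proof}
Let $\xi^{(2)},\dots,\xi^{(\ell)}$ be copies of $\xi$, independent of each other and of $\xi$. Put
\[
X_n^{(i)}=F\big(\xi_{q_1(n)},\dots,\xi_{q_i(n)},\xi^{(i+1)}_{q_{i+1}(n)},\dots,\xi^{(\ell)}_{q_\ell(n)}\big),
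\]
so that $X_n^{(\ell)}=X_n$. We prove the assertion for $X^{(i)}$ by induction on $i$.

If $q_j$ is not linear, the total variation distance between the law of $(\xi_{q_j(n)})_{n\geq M}$ and the i.i.d.\ law is at most $\sum_{n\geq M}\beta(q_j(n+1)-q_j(n))$. Hence the distance between the laws of $(X^{(1)}_n)_{n\geq M}$ and $(Y_n)_{n\geq M}$ tends to zero as $M\to\infty$. The event in question is a tail event, so the assertion holds for $X^{(1)}$.

To pass from $i-1$ to $i$, fix typical values of $\xi^{(i+1)},\dots,\xi^{(\ell)}$. Let $h_k(\xi,\xi^{(i)})$ be the indicator of the event that $(X_n^{(i-1)})_{n_k<n\leq n_{k+2}}\in\cB_k$. Then $h_k(\xi,\xi)$ is the corresponding indicator for $X^{(i)}$. Put $v_k=q_i(n_k)$, $w_k=q_i(n_{k+2})$ and $u_k=[v_k/\rho]$. By (\ref{geo}), for large $k$ the function $h_k$ depends only on the coordinates allowed in Lemma \ref{lemD}. Since $q_i$ is a nonconstant polynomial, there is $s$ such that $w_k\leq u_{k+s}$ for all large $k$. It remains to apply Lemma \ref{lemD} to each residue class of $k$ modulo $s$.
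\end{proof}

As in \cite{KS}, the blocks will be joined by the avalanche principle of \cite{GS,DK}. We need a form in which the parameters vary from one factor to the next, and we include its short proof.

\begin{lemma}\label{lemAP}
For invertible matrices $g_1,\dots,g_n$ put
\[
\kappa_k=\frac{s_2(g_k)}{s_1(g_k)}\quad(\kappa_k=0\text{ if }d=1),\qquad\sigma_k=\frac{\|g_{k+1}g_k\|}{\|g_{k+1}\|\,\|g_k\|}.
\]
If $12\kappa_k\leq\sigma_{k-1}\sigma_k$ for $1<k<n$, then $\|g_n\cdots g_1\|\geq\prod_{k\leq n}\|g_k\|\prod_{k<n}(\sigma_k/2)$.
\end{lemma}

\begin{proof}
Let $A,B,C$ have norm one, and let $B_0$ be the leading rank one term in the singular value decomposition of $B$. Then $\|B-B_0\|=s_2(B)$ and $\|AB_0C\|=\|AB_0\|\,\|B_0C\|$. Hence
\[
\|ABC\|\geq\|AB\|\,\|BC\|-3s_2(B).
\]
Put $r_k=\|g_k\cdots g_1\|/(\|g_k\|\,\|g_{k-1}\cdots g_1\|)$. Applying the last inequality to the normalizations of $g_{k+1}$, $g_k$ and $g_{k-1}\cdots g_1$, we get $r_{k+1}\geq\sigma_k-3\kappa_k/r_k$. Since $r_2=\sigma_1$, induction gives $r_{k+1}\geq\sigma_k/2$ for all $k<n$. The product of these inequalities is the assertion.
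\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $X_{m,n}=X_n\cdots X_{m+1}$, and similarly $Y_{m,n}$. Let $b>\gam_1$ be real. Choose $K$ and $M$ so that the integrable variable $\max(\ln\|H_K\|,-M)$ has mean at most $bK$. Split $Y_{m,n}$ into blocks $Y_{jK,(j+1)K}$ and at most $2K$ single factors. Birkhoff's theorem for the blocks and the a.s.\ relation $\ln^+\|Y_n\|=o(n)$ show that a.s.
\[
\ln\|Y_{m,n}\|\leq(n-m)b+o(N)\quad\text{uniformly in }0\leq m\leq n\leq N.
\]
If $\gam_1>-\infty$, we can let $b\downarrow\gam_1$ and use $\|Y_{m,n}\|\geq\|H_n\|/\|H_m\|$. This gives $\ln\|Y_{m,n}\|=(n-m)\gam_1+o(N)$ with the same uniformity.

Apply Lemma \ref{lemTr} to the events that the error in one of these relations exceeds $\ve n_k$ for some $n_k\leq m\leq n\leq n_{k+2}$, with $\ve>0$ rational. We find that a.s., uniformly in $n_k\leq m\leq n\leq n_{k+2}$,
\begin{align}
\ln\|X_{m,n}\|&\leq(n-m)b+o(n_k),\label{blockU}\\
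\ln\|X_{m,n}\|&=(n-m)\gam_1+o(n_k)\qquad\text{if }\gam_1>-\infty.\label{blockE}
\end{align}
Since $\sum_{j\leq k}n_j=O(n_k)$, submultiplicativity and (\ref{blockU}) give $\limsup\frac1N\ln\|\Pi_N\|\leq\gam_1$ a.s.

For the lower bound we may assume that $\gam_1>-\infty$. Suppose first that $d=1$ or $\gam_1>\gam_2$, and put $g_k=X_{n_k,n_{k+1}}$. In the notation of Lemma \ref{lemAP}, (\ref{blockE}) gives $\ln\sigma_k=o(n_k)$. If $d\geq2$, then (\ref{blockU}) for $\wedge^2F$ together with (\ref{blockE}) gives
\[
\kappa_k=\frac{\|\wedge^2g_k\|}{\|g_k\|^2}\leq e^{-cn_k}
\]
for some $c>0$ and all large $k$. So Lemma \ref{lemAP} applies to $g_{k_0},\dots,g_{k-1}$ for some random $k_0$ and all $k>k_0$. As $\Pi_{n_{k_0}}$ is invertible, we obtain $\ln\|\Pi_{n_k}\|\geq\gam_1n_k-o(n_k)$. For $n_{k-1}\leq N\leq n_k$ it follows from (\ref{blockE}) that
\[
\ln\|\Pi_N\|\geq\ln\|\Pi_{n_k}\|-\ln\|X_{N,n_k}\|\geq\gam_1N-o(N).
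\]
The assumption $\gam_1>\gam_2$ is removed by passing to an exterior power, exactly as at the end of Section \ref{sec4}.

Thus $\frac1N\ln\|\Pi_N\|\to\gam_1$ a.s.\ for every $F$ satisfying Assumption \ref{ass2}(ii). Applying this to each $\wedge^iF$ gives (\ref{lln}) for all indices up to and including the first $i$, if there is one, with $\gam_i=-\infty$. For the remaining indices (\ref{lln}) follows from the ordering of the singular values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corM}]
For the stationary chain, $\beta(n)=\int\|P(n,x,\cdot)-\nu\|_{TV}\,d\nu(x)\to0$, so Theorem \ref{thmB} applies to it. Deleting finitely many invertible factors on the right changes $\ln s_i(\Pi_N)$ by an amount bounded in $N$. Hence the event $\Gamma$ on which (\ref{lln}) holds belongs to $\sigma(\xi_j,\,j\geq n)$ for every $n$. By the Markov property, $1-P_x(\Gamma)=P_\nu(\Gamma)-P_x(\Gamma)\leq\|P(n,x,\cdot)-\nu\|_{TV}\to0$.
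\end{proof}

\begin{remark}
Absolute regularity in Theorem \ref{thmB} cannot be replaced by strong mixing, even at an exponential rate. Let $\cE=\{-1,1\}^{\mathbb N}$, and let the coordinates of $\xi_n$ be independent stationary chains which change sign with probability $1/4$ at each step. The transition operator multiplies a product of $r$ distinct coordinates by $2^{-r}$. So it has norm $1/2$ on the mean zero functions in $L^2(\nu)$, and the chain is exponentially strongly mixing. Put $\psi(x,y)=\limsup_J\frac1J\sum_{j\leq J}x_jy_j$. Then $\psi=0$ almost everywhere for $\nu\times\nu$, while $\psi(\xi_n,\xi_{2n})=2^{-n}$ a.s. Taking $q_1(n)=n$, $q_2(n)=2n$ and a suitable function of $\psi$ for $F$, we can make $(X_n)$ any prescribed sequence of invertible matrices while $Y_n=I$ for all $n$.
\end{remark}

\end{document}
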